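# Sign-free lattice models of arbitrary order for a disordered optical lattice and the accuracy limit of localized bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lattice Hamiltonians without a sign problem that reproduce the lowest band of a deep, disordered optical lattice with error $O(t^{m+1})$. Here $t$ is the tunneling energy and $m$ is any positive integer. The bound holds in operator norm, in infinite volume, and for every realization of a bounded disorder. The models contain auxiliary sites, whose number per well depends only on $m$ and the dimension. We also prove that no choice of Wannier functions can replace these sites. For clean lattices and for speckle disorder, every uniformly exponentially localized orthonormal basis of the band has a hopping coefficient of the wrong sign, of size at least $t^{2+o(1)}$.

## I. INTRODUCTION

Cold bosons in a disordered optical lattice [1] are among the few strongly correlated systems whose microscopic Hamiltonian is accurately known. They are usually studied by quantum Monte Carlo simulation of a lattice model. Such a simulation is only as reliable as the reduction of the continuum problem to that model.

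In this paper we ask how accurate the reduction can be made without creating a sign problem. With the lattice constant as the unit of length, one atom in $d$ dimensions has the Hamiltonian

$$H=H_0+U_D(x),\qquad H_0=-\nabla^2+\sum_{a=1}^d v(x_a),\qquad v(x)=-S\cos2\pi x+\text{const},\tag{1}$$

where $U_D\ge0$ is the disorder. An orthonormal basis $w_i$ of the low energy states gives the Hubbard model

$$\sum_{ij}h_{ij}a_i^\dagger a_j+\frac12\sum_iu_in_i(n_i-1),\qquad h_{ij}=\langle w_i,Hw_j\rangle.\tag{2}$$

The hopping coefficients are $t_{ij}=-h_{ij}$ for $i\ne j$. We call a Hermitian matrix *sign-free* if all its hopping coefficients are real and nonnegative.

Zhou and Ceperley [2] asked four things of such a model: localization, orthonormality, the correct low energy spectrum, and freedom from the sign problem. They built a basis by imaginary time projection and Löwdin orthogonalization and tested it numerically. The nearest neighbor hoppings came out positive. The next ones had both signs, and discarding them left a residual error in the spectrum.

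Two lines of work bear on this error. The first concerns the basis. Maximal localization [3] has been applied to periodic and quasiperiodic optical lattices [4,5]. Existence theorems without periodicity are known [6–8], as are semiclassical estimates of the hopping matrix [9]. These results do not make the whole matrix sign-free.

The second line concerns the sign problem of many-body lattice models. Local changes of basis can sometimes cure or ease it [10,11], while certain topological phases obstruct a cure [12]. Mediator sites have been used to simulate one sign-free Hamiltonian by another [13]. A general real Hamiltonian can be embedded in a sign-free one, but the embedding uses an excited sector [14], which a low temperature simulation does not select.

Section II describes our method. In Sec. III we obtain sign-free models whose *lowest* sector reproduces the band to any order in $t$. In Sec. IV we show that the four requirements cannot be met exactly by a basis of the band, and that the best such models have error $t^{2+o(1)}$.

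## II. METHOD

We first construct a basis in which the hopping over a distance $n$ is $O(t^n)$, with a controlled constant. A Chebyshev polynomial of degree $m$ in this hopping matrix will have positive entries up to distance $m$. We then invert the polynomial exactly by inserting chains of auxiliary sites.

Throughout, $|x|=\sum_a|x_a|$. Let $H_1=-d^2/dx^2+v$ have bands $[E_{2n},E_{2n+1}]$, and fix the constant in Eq. (1) so that $E_0=0$. The lowest band is $E(k)$, and we define

$$t=E_1/4 .$$

Let $\psi_0$ be the even, positive, periodic ground state, normalized on the cell $[-\frac12,\frac12]$. We use two sets of classical facts.

*Mathieu functions* [15]. The energy $E_2$ is both the second Neumann eigenvalue on the cell and the lowest Dirichlet eigenvalue on $[0,1]$. As $S\to\infty$,

$$\log(1/t)\asymp E_2\asymp-\min v\asymp\psi_0(0)^4\asymp\sqrt S.\tag{3}$$

*The discriminant* [16]. There is an entire function $D$ of order $\frac12$ with $D(E(k))=\cos k$. The zeros of $D^2-1$ are the $E_n$. The function $D$ has one zero inside each band, $D'$ has one zero $c_n$ in each gap $[E_{2n-1},E_{2n}]$, and there are no others. By Hadamard's theorem, each of these functions is a constant times the product over its zeros. In particular, $D$ is convex on $(-\infty,E_1]$.

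In this section we fix an energy $\Lambda>0$ and assume $0\le U_D\le S_D\le c_0\Lambda$. The constants $a,c_0,C,K,L$ depend only on $d$. We take $S$ large, and $o(1)$ refers to $S\to\infty$ at fixed $\Lambda$. The spectrum of $H$ lies in $[0,4dt+S_D]\cup[E_2,\infty)$. Let $P$ project on the first part, the *lowest band*, and let $P_0$ be the same projection for $H_0$.

### A. Imaginary time projection

We measure locality with exponential weights, as in Ref. [17], but adapt the weight to the potential. Let $\psi_\pm>0$ solve $H_1\psi_\pm=-\Lambda\psi_\pm$, with

$$\psi_+(x+1)=e^\kappa\psi_+(x),\qquad\psi_+(0)=1,\qquad\psi_-(x)=\psi_+(-x),$$

where $\kappa>0$. Convexity of $D$ gives $\cosh\kappa=D(-\Lambda)\ge1+\Lambda/2t$, so

$$e^{-\kappa}\le t/\Lambda.\tag{4}$$

Set $F=\frac12\log(\psi_+/\psi_-)$. This function is odd and satisfies $F(x+1)=F(x)+\kappa$. It is increasing because the Wronskian is constant. Define the submultiplicative norm

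$$\|X\|_*=\max_{\varsigma\in\{0,\pm1\}^d}\|e^{F_\varsigma}Xe^{-F_\varsigma}\|,\qquad F_\varsigma(x)=\sum_b\varsigma_bF(x_b).$$

We show that $e^{-\tau H}$, with $\tau=a/\Lambda$ and $a$ small, is almost a projection in this norm.

Let $k_s(x,y)$ be the kernel of $e^{-sH_1}$. Then

$$p_s(x,y)=e^{-s\Lambda}k_s(x,y)\psi_+(y)/\psi_+(x)$$

is the transition density of a diffusion with periodic drift. Let $T$ be its first hitting time of $\mathbb Z$, and let $\mathcal G$ be the Dirichlet Green function of $H_1+\Lambda$ on $[0,1]$. By the maximum principle, $\mathcal G(x,y)/\psi_+(x)$ is largest at $x=y$. Hence, for $0<x<1$,

$$\mathbb E_xT=\int_0^1\mathcal G(x,y)\frac{\psi_+(y)}{\psi_+(x)}dy\le\operatorname{Tr}\mathcal G\le\sum_{n\ge1}\frac1{\max(E_2,\pi^2n^2+\min v)}=o(1).\tag{5}$$

Next consider a start at $0$ and times $s,s'\in[\tau/2,2\tau]$. Write $p_s(0,\cdot)=e^{-s\Lambda}V\nu_s$, where

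$$V=\psi_0(0)\psi_+/\psi_0,\qquad\nu_s=k_s(0,\cdot)\,\psi_0/\psi_0(0).$$

Here $\nu_s$ is an even probability density. The equation $(\psi_0^2V')'=\Lambda\psi_0^2V$ shows that $V$ is increasing and that $V(y)+V(-y)\ge2$. Since $V(1)=e^\kappa$, the mass of $\nu_s$ outside $[-1,1]$ is at most $2e^{2a-\kappa}=o(1)$.

Put $\epsilon=S^{-1/2}$. Comparison with the free heat kernel and Eq. (3) give $k_{2\epsilon}(0,0)\le C\psi_0(0)^2$. The Schwarz inequality then yields

$$\int_{-1}^1|\nu_s-\nu_{s'}|\le C\|e^{-(s-\epsilon)H_1}-e^{-(s'-\epsilon)H_1}\|=o(1),$$

because $E_1\to0$ and $E_2\to\infty$. Using evenness, we find

$$\int\min(p_s,p_{s'})(0,y)\,dy\ge e^{-2a}\int\min(\nu_s,\nu_{s'})=e^{-2a}-o(1).$$

Thus $\|p_s(0,\cdot)-p_{s'}(0,\cdot)\|_1\le4a+o(1)$. By Eq. (5) and the strong Markov property, the same bound holds for $\|p_{2\tau}(x,\cdot)-p_\tau(x,\cdot)\|_1$, uniformly in $x$. Together with reflection symmetry this gives, for small $a$ and large $S$,

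$$\int|k_{2\tau}-k_\tau|(x,y)\,\psi_\pm(y)\,dy\le6a\,\psi_\pm(x).\tag{6}$$

A symmetric kernel with $|X|\psi_\pm\le\gamma\psi_\pm$ obeys $\|e^{\pm F}Xe^{\mp F}\|\le\gamma$. This is Schur's test with the function $\sqrt{\psi_+\psi_-}$. Applying it to $k_s$ in each coordinate gives $\|e^{-sH_0}\|_*\le e^{ds\Lambda}$. The same bound holds for $H$, whose heat kernel is smaller.

Put $N=e^{-\tau H}$ and $N_0=e^{-\tau H_0}$. Equation (6), applied one coordinate at a time, and Duhamel's formula give

$$\|N_0^2-N_0\|_*\le6ad\,e^{2da},\qquad\|N-N_0\|_*\le\tau S_De^{da}.$$

We fix $a$, and then $c_0$, so small that $Y=4(N^2-N)$ has $\|Y\|_*\le\frac12$ for every allowed $U_D$. On the lowest band $N>\frac12$, and on its complement $N<\frac12$. Therefore

$$P=\tfrac12+(N-\tfrac12)(1+Y)^{-1/2},\qquad HP=-\frac P\tau\log\frac{1+\sqrt{1+Y}}2 .$$

Both power series in $Y$ have radius of convergence one. We conclude that

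$$\Lambda\|P\|_*+\|HP\|_*\le C\Lambda,\qquad\Lambda\|P-P_0\|_*+\|HP-H_0P_0\|_*\le CS_D.\tag{7}$$

### B. Orthogonalization and Hubbard parameters

The positive periodic function $\sqrt{\psi_+\psi_-}$ is annihilated by $H_1-F'^2+\Lambda$, so this operator is nonnegative on periodic functions. We test it on $\psi_0$. We also apply the Neumann gap to the odd function $F\psi_0$. With integrals over the cell, the result is

$$E_2\int F^2\psi_0^2\le\int F'^2\psi_0^2\le\Lambda .$$

Let $\varphi$ be the restriction of $\psi_0$ to the part of the cell where $|F|\le1$. The mass removed is at most $\Lambda/E_2=o(1)$. Our trial functions are $\varphi_i(x)=\prod_b\varphi(x_b-i_b)$ for $i\in\mathbb Z^d$. Let $\Phi$ map the $i$th unit vector of $\ell^2(\mathbb Z^d)$ to $\varphi_i$.

Let $Q$ project on the corresponding functions with no mass removed. Neumann bracketing gives $H_0\ge E_2(1-Q)$, so $\|(1-Q)P_0\|^2\le4dt/E_2$. Both projections have rank one at each quasimomentum, and hence $\|P_0-Q\|=o(1)$. By Eq. (7), $\|P-\Phi\Phi^*\|\le\frac18$ if $c_0$ is small. It follows that $P\Phi$ maps onto the lowest band and that $G=\Phi^*P\Phi$ satisfies $\|G-1\|\le\frac14$. Löwdin orthogonalization [18] thus gives a real orthonormal basis of the band and its Hamiltonian:

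$$w_i=\sum_jP\varphi_j\,(G^{-1/2})_{ji},\qquad h=G^{-1/2}\Phi^*HP\Phi\,G^{-1/2}.\tag{8}$$

On the support of $\varphi_i$ we have $|F_\varsigma-\kappa\,\varsigma\cdot i|\le d$. By Eq. (4),

$$|\langle\varphi_i,X\varphi_j\rangle|\le e^{2d}\|X\|_*(t/\Lambda)^{|i-j|}.$$

For matrices and $0<\rho\le1$, we use the submultiplicative norm

$$\|X\|_\rho=\sum_{n\in\mathbb Z^d}\rho^{-|n|}\sup_i|X_{i,i+n}|.\tag{9}$$

Take $\rho=Lt/\Lambda$, with $L$ so large that $\|G-1\|_\rho\le\frac12$. The binomial series for $G^{-1/2}$ and Eq. (7) give

$$\|G^{-1/2}\|_\rho\le2,\qquad\|h\|_\rho\le C\Lambda,\qquad\|h-h^0\|_\rho\le CS_D,$$

where $h^0$ is the matrix for $U_D=0$.

The matrix $h^0$ is translation invariant, with symbol $\sum_bE(k_b)$. Write $E(k)=2\sum_{n\ge1}t_n(1-\cos nk)$. Then $t=t_1+t_3+\cdots$, so $t_1=t(1+o(1))$. Disorder changes a nearest neighbor element by at most $CLc_0t$. For small $c_0$ we obtain

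$$|t_{ij}|\le\Lambda\left(\frac{Kt}\Lambda\right)^{|i-j|}\ \ (i\ne j),\qquad t_{ij}\ge\frac t2\ \ (|i-j|=1).\tag{10}$$

Finally, $|F(x)|\ge|x|-1$ once $\kappa\ge1$. The bound on $\|P\|_*$ then implies $\|e^{|x-i|}P\varphi_i\|\le C$. Summing in Eq. (8), with $\rho\le1/e$, gives

$$\|e^{|x-i|}w_i\|\le K.\tag{11}$$

### C. Algorithm for the auxiliary sites

Let $M$ be a symmetric, positive semidefinite matrix on $\mathbb Z^d$ of finite range, with nonnegative entries and row sums at most one. We call the points of $\mathbb Z^d$ wells. For $m\ge2$, we attach the following chains of $m-1$ new sites, each with a weight $c$:

- a chain from $i$ to $j$ for each pair of distinct wells, with $c=M_{ij}$;
- a chain with both ends attached to $i$, with $c=M_{ii}/2$;
- a chain with one end attached to $i$ and the other free, with $c=1-\sum_jM_{ij}$.

Chains of weight zero are omitted. The weights of the chain ends at each well sum to one.

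Define a symmetric matrix $A$ with entry $\frac12$ between consecutive sites of a chain and $\sqrt{c/2}$ between an attached end and its well. Coinciding links are added. Schur's test, with the vector equal to $1$ on wells and $\sqrt{2c}$ on chains, gives $\|A\|\le1$.

Subdivision of a graph is known to transform its spectrum by a Chebyshev polynomial $T_m$ [19]. We derive the operator form that we need, including its normalization.

Let $\iota$ be the inclusion of $\ell^2(\mathbb Z^d)$ in the enlarged space, and use the recursion $T_{l+1}=2AT_l-T_{l-1}$. For $0<l<m$, each chain end at $i$ contributes to $T_l(A)\iota e_i$ the amplitude $\sqrt{c/2}$ on the $l$th site from that end, and nothing else. At step $m$ it contributes $c$ on the well at the other end, if there is one. Hence

$$\iota^*T_l(A)\iota=0\ \ (0<l<m),\qquad T_m(A)\iota=\iota M.\tag{12}$$

For a function $q$, let $\bar q(y)$ be its average over the $m$ roots of $T_m(x)=y$. When $y=\cos\phi$, these roots are $\cos[(\phi+2\pi r)/m]$ for $0\le r<m$. Equation (12) gives

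$$\iota^*q(A)\iota=\bar q(M)$$

for $q=T_lT_m^n$ with $0\le l<m$. These products span the polynomials. The identity therefore extends to continuous functions, and by monotone limits to the indicator of $x>\cos(\pi/m)$.

Let $\Pi$ be the spectral projection of $A$ for this indicator. For $y\in[0,1]$ exactly one root exceeds $\cos(\pi/m)$, so $\iota^*\Pi\iota=1/m$. Thus $J=\sqrt m\,\Pi\iota$ is an isometry. On the range of $\Pi$ we have $A=f(T_m(A))$, with $f(y)=\cos(m^{-1}\arccos y)$. Consequently

$$AJ=Jf(M),\qquad\iota^*J=m^{-1/2}.\tag{13}$$

The range of $J$ is the whole range of $\Pi$. Indeed, a vector $u=\Pi u$ orthogonal to it vanishes on the wells. It then lives on disjoint chains of norm $\cos(\pi/m)$, so $\langle u,Au\rangle\le\cos(\pi/m)\|u\|^2$. This forces $u=0$.

For $m=1$ we take $A=M$ and $J=1$.

## III. RESULTS FOR A DISORDERED LATTICE

**Theorem 1.** *Fix integers $d,m\ge1$ and energies $E_*>S_D\ge0$. There are constants $C$ and $S_0$, depending only on these, such that the following holds for $S\ge S_0$ and every measurable $U_D$ with $0\le U_D\le S_D$.*

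*(a) The lowest band of $H$ has an orthonormal basis obeying Eq. (11). Let $h$ be its Hamiltonian matrix.*

*(b) There is a sign-free Hamiltonian $\hat h$, with $\|\hat h\|\le C$, on the wells and at most $(m-1)(2m+1)^d$ auxiliary sites per well. Its chains join wells at distance at most $m$.*

*(c) There is an isometry $J$ from $\ell^2(\mathbb Z^d)$ onto the spectral subspace $\hat h\le E_*$ such that*

$$\|J^*\hat hJ-h\|\le Ct^{m+1},\qquad(Ju)_i=u_i/\sqrt m\ \text{ at every well }i.\tag{14}$$

*Proof.* Let $\Delta\le1/m^2$ be a small number, to be fixed below in terms of $d$ and $m$ only. Choose $\Lambda$ so large that $S_D\le\min(c_0,\Delta^2)\Lambda$ and $\Lambda\Delta/m^2>E_*$. Section II supplies the basis. From now on we measure energies in units of $\Lambda$, and take $S$ so large that $4dt\le\Delta^2$. Put

$$\sigma=\frac t\Delta,\qquad Z=-\frac{h+\Delta^2}\Delta,\qquad M^\circ=T_m(1+Z)=\sum_{l=0}^m\gamma_lZ^l.$$

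All $\gamma_l$ are positive, because the zeros of $T_m$ are real and less than one. The spectrum of $Z$ lies in $[-3\Delta,-\Delta]$.

Let $Z_1$ be the nearest neighbor part of $Z$. By Eq. (10), its nonzero entries lie in $[\sigma/2,K\sigma]$. The entries of $Z$ at distance $n\ge2$ are at most $K^n\Delta^{n-1}\sigma^n$ in modulus. In the norm (9), we therefore have $\|Z_1\|_\sigma\le2dK$ and $\|Z-Z_1\|_\sigma=O(\Delta)$. It follows that

$$\|M^\circ\|_\sigma\le C',\qquad\|M^\circ-T_m(1+Z_1)\|_\sigma\le C'\Delta,\tag{15}$$

with $C'$ depending only on $d$ and $m$.

Every term of $T_m(1+Z_1)$ has nonnegative entries. If $n=|i-j|\le m$, keeping one shortest path from $i$ to $j$ gives

$$M^\circ_{ij}\ge(\gamma_n2^{-n}-C'\Delta)\,\sigma^n.$$

Fix $\Delta$ so that this is positive for all $n\le m$ and so that $1-3\Delta>\cos(\pi/2m)$. Then $f(M^\circ)=1+Z$, and the spectrum of $M^\circ$ lies in a compact subinterval of $(0,1)$ independent of $S$.

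Let $M$ be $M^\circ$ with all entries beyond distance $m$ deleted. Its entries are nonnegative. By Eq. (15), $\|M-M^\circ\|\le C'\sigma^{m+1}$, and the off-diagonal row sums are at most $C'\sigma$. For large $S$, the matrix $M$ therefore satisfies the assumptions of Sec. II C. We define

$$\hat h=\Delta(1-A)-\Delta^2.\tag{16}$$

This is sign-free because $A$ has nonnegative entries. If $n_m$ is the number of lattice points with $|n|\le m$, there are $(n_m+3)/2\le(2m+1)^d$ chains per well.

By Eq. (13),

$$J^*\hat hJ-h=\Delta\,[f(M^\circ)-f(M)].$$

The function $f$ is analytic in $|y-1|<2$, and both matrices are within distance one of the identity. Its power series bounds the difference by a constant times $\|M-M^\circ\|$. With the second relation in Eq. (13), this proves Eq. (14).

On the range of $J$, the spectrum of $\hat h$ is at most $S_D+O(t)$, which is below $E_*$. On the complement it is at least $\Delta(1-\cos(\pi/m))-\Delta^2\ge\Delta/m^2$, which is above $E_*$. ∎

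For $m=1$, Eq. (16) is the usual nearest neighbor model, with error $O(t^2)$. For $m=2$ in three dimensions, fourteen auxiliary sites per well reduce the error to $O(t^3)$. The disorder may be arbitrarily large compared with $t$, and it need not be periodic, smooth or uncorrelated.

Since Eq. (14) is an operator bound, it controls more than the spectrum. The density matrices, which are the matching criterion of Ref. [2], satisfy

$$\|J^*e^{-\beta\hat h}J-e^{-\beta h}\|\le\big(e^{C\beta t^{m+1}}-1\big)\|e^{-\beta h}\|$$

by the Dyson series.

The on-site interaction can be included without introducing signs. Add the diagonal term $\frac12\sum_im^2u_i\hat n_i(\hat n_i-1)$ on the wells only. By Eq. (14), the annihilation operator at well $i$ acts on the low energy sector as $m^{-1/2}a_i$. The projection of this term on that sector is therefore exactly the interaction in Eq. (2).

## IV. SIGNS OF THE HUBBARD PARAMETERS

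We now show that the accuracy of Sec. III cannot be reached by a better choice of basis.

Call a basis *$(K,\mu)$-localized* if it has centers $x_i\in\mathbb Z^d$, at most $K$ at each point, with $\|e^{\mu|x-x_i|}w_i\|\le K$. The functions may be complex and need not be related by any symmetry.

Say that $U_D$ has *quiet regions* if some sequence of its lattice translates tends to zero uniformly on compact sets. This includes $U_D=0$. It also holds almost surely for a speckle $|\mathcal E|^2$ of any strength, truncated or not, where $\mathcal E$ is a continuous, centered, stationary Gaussian field with correlations tending to zero. Such a field is uniformly small on a given box with positive probability, and it is mixing.

**Theorem 2.** *Let $4dt<E_c<E_2$, and let $U_D\ge0$ be locally bounded with quiet regions. Every $(K,\mu)$-localized orthonormal basis of the spectral subspace $H\le E_c$ satisfies*

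$$\varepsilon:=\sup_{i\ne j}\operatorname{dist}\big(t_{ij},[0,\infty)\big)\ge\varepsilon_*(S,d,K,\mu)>0.\tag{17}$$

*For each $\eta>0$, one can take $\varepsilon_*=t^{2+\eta}$ when $S\ge S_0(d,K,\mu,\eta)$.*

Every sign-free matrix on the same sites thus differs from $h$ by at least $\varepsilon_*$ in norm. The exponent $2$ is sharp, by Theorem 1 with $m=1$.

The proof compares the response to an imaginary quasimomentum. For $\zeta\in\mathbb R^d$, write $(X_\zeta)_{ij}=e^{\zeta\cdot(x_i-x_j)}X_{ij}$. We derive an inequality for sign-free matrices and then show that the continuum band violates it.

### A. An inequality for sign-free matrices

Fix $0<s<1$ and $\vartheta>0$, and put

$$\alpha=\frac{s\sinh s\vartheta}{\sinh\vartheta}\in(0,1),\qquad2\beta=\cosh s\vartheta-1-\alpha(\cosh\vartheta-1).$$

We claim that $\beta\ge0$ and that, for all real $\chi$,

$$\cosh s\chi-1\le\alpha(\cosh\chi-1)+\beta\,[1-\cos(\pi\chi/\vartheta)].\tag{18}$$

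With $z=(\chi/\vartheta)^2$, expand

$$\cosh s\chi-1-\alpha(\cosh\chi-1)=\sum_{n\ge1}b_nz^n,\qquad b_n=\frac{\vartheta^{2n}(s^{2n}-\alpha)}{(2n)!}.$$

Here $\sum b_n=2\beta$ and $\sum nb_n=0$. The $b_n$ change sign once, from positive to negative. Hence $\sum nb_nr_n\le0$ for every nondecreasing sequence $r_n$. The choice $r_n=-1/n$ gives $\beta\ge0$.

By induction on $n$,

$$z^n=2z-z^2+n(z^2-z)+z(z-1)^2\,n\sum_{j\ge0}\Big(1-\frac{j+2}n\Big)_+z^j.$$

The last sum is nondecreasing in $n$, so $\sum b_nz^n\le2\beta[1-(1-z)^2]$. Finally, $|\cos(\pi x/2)|\le|1-x^2|$, because $\cos(\pi x/2)=(1-x^2)\int_0^{\pi/2}\cos u\cos xu\,du$. Setting $x=\chi/\vartheta$ proves Eq. (18).

The next statement is related in spirit to bounds on current fluctuations of Markov processes [20]. The constraint used here is the spectral width, which does not depend on the basis.

**Lemma.** *Let $g$ be sign-free with $0\le g\le W$, and let $g_\zeta$ have bounded absolute row and column sums. Put $\ell(\vartheta)=\frac W2(\cosh\vartheta-1)$. Suppose $g_\zeta+\ell(\vartheta)$ has an inverse with nonnegative entries, whose row and column sums are at most $\Gamma/(W+\ell(\vartheta))$. Then, for real $\lambda$ and $u\in\ell^2$,*

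$$\|(g_{s\zeta}+\lambda)u\|\ge\Gamma^{-s}\,[\lambda-\ell(s\vartheta)]\,\|u\|.\tag{19}$$

*Proof.* Let $p_i$ and $q_i$ be the row and column sums of the inverse. The equation $(g_\zeta+\ell(\vartheta))p=1$ gives $p_i\ge1/(W+\ell(\vartheta))$, and likewise for $q_i$. Set

$$\chi_i=\zeta\cdot x_i+\tfrac12\log(q_i/p_i),\qquad r_i=\sqrt{p_iq_i}.$$

The oscillation of $\chi_i-\zeta\cdot x_i$ is at most $\log\Gamma$.

Both $e^\chi ge^{-\chi}+\ell(\vartheta)$ and its transpose map $r$ to a positive vector. Its symmetric part has nonpositive off-diagonal entries, so by Schur's test that part is positive semidefinite. For a unit vector $u\ge0$, write $e=\langle u,gu\rangle\ge0$ and $\chi_{ij}=\chi_i-\chi_j$. We have shown that

$$\sum_{i\ne j}|g_{ij}|u_iu_j(\cosh\chi_{ij}-1)\le\ell(\vartheta)+e.$$

Testing $g\le W$ on the vector $u_j\exp(\mathrm i\pi\chi_j/\vartheta)$ gives

$$\sum_{i\ne j}|g_{ij}|u_iu_j\,[1-\cos(\pi\chi_{ij}/\vartheta)]\le W-e.$$

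We combine these by Eq. (18). Since $\alpha\ell(\vartheta)+\beta W=\ell(s\vartheta)$ and $\alpha-\beta\le1$,

$$\sum_{i\ne j}|g_{ij}|u_iu_j(\cosh s\chi_{ij}-1)\le\ell(s\vartheta)+e.$$

This says that $\operatorname{Re}\langle u,e^{s\chi}ge^{-s\chi}u\rangle\ge-\ell(s\vartheta)$. The bound extends to complex unit vectors, since replacing $u$ by $|u|$ can only lower the left side. The matrix $e^{s\chi}ge^{-s\chi}$ is similar to $g_{s\zeta}$ through a diagonal matrix of condition number at most $\Gamma^s$. Equation (19) follows. ∎

### B. The continuum band at imaginary quasimomentum

For $y\ge0$, let $E(\mathrm iy)\le0$ solve $D(E)=\cosh y$. Define $\lambda$ and $\theta\ge0$ by

$$\lambda(y)=-E(\mathrm iy)/t=2(\cosh\theta(y)-1).$$

A nearest neighbor band would have $\theta(y)=y$. We show that the true $\theta$ is strictly concave.

We have $dE/d\theta=-2t\sinh\theta=-\sqrt{E(E-E_1)}$. The product formulas for $D'$ and $D^2-1$ then give

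$$\frac{dy}{d\theta}=\text{const}\prod_{n\ge1}\frac{1-E/c_n}{\sqrt{(1-E/E_{2n})(1-E/E_{2n+1})}}.$$

Logarithmic differentiation yields

$$\theta''=-2t\,\Sigma\,\theta'^2\sinh\theta,\qquad\Sigma=\sum_{n\ge1}\left[\frac1{c_n-E}-\frac1{2(E_{2n}-E)}-\frac1{2(E_{2n+1}-E)}\right].\tag{20}$$

Because $c_n\le E_{2n}$, the $n$th term is at least $(E_{2n+1}-E_{2n})/[2(E_{2n+1}-E)^2]>0$. Hence, for $y>0$ and $0<s<1$,

$$\delta:=\theta(sy)-s\theta(y)>0.\tag{21}$$

For large $S$ we can estimate $\delta$. Since $|v|\le2S$, the band edges are within $2S$ of their free values. The single term $n=\lceil S\rceil$ therefore gives $\Sigma\ge cS^{-3}$ for $-1\le E\le0$. By Eq. (10) with $U_D=0$ and $t_1/t\to1$, the function $\lambda(y)$ tends to $2(\cosh y-1)$, with its derivatives, on $[0,1]$. Thus $\theta\to y$ and $\theta'\to1$ on compact subsets of $(0,1]$. Integrating Eq. (20) gives, for fixed $s$ and $y\le1$,

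$$\delta\ge c\,tS^{-3}.\tag{22}$$

We also need the bound

$$\operatorname{Re}E(k+\mathrm iy)\ge E(\mathrm iy)\tag{23}$$

in the strip where the band is analytic. If it failed at $E=E(k+\mathrm iy)$, the product formula for $D$ would give $|D(E)|\ge D(\operatorname{Re}E)>\cosh y\ge|\cos(k+\mathrm iy)|$. This contradicts $D(E)=\cos(k+\mathrm iy)$.

### C. Proof of the lower bound

*Removing the disorder.* Translate the system along a sequence of quiet regions. The basis functions have kinetic energy at most $E_c-d\min v$ and uniform exponential tails. By Rellich's theorem and a diagonal argument, along a subsequence the number of functions at each center stabilizes and the functions converge in $L^2$. The limits are orthonormal and $(K,\mu)$-localized.

The translated Hamiltonians converge to $H_0$ on the common core $C_c^\infty$, hence in the strong resolvent sense. Since $E_c$ is not in the spectrum of $H_0$, the spectral projections $P$ converge strongly to $P_0$ [21]. Likewise $HP=\min(H,E_c)P$ converges strongly to $H_0P_0$.

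The limit functions thus lie in the clean band, and all matrix elements converge. Parseval's identity for compactly supported functions passes to the limit by dominated convergence, so the limit functions are complete. Their value of $\varepsilon$ is no larger than the original one. It therefore suffices to treat $U_D=0$.

*Comparison with the Wannier basis.* By Kohn's theorem [22], an isolated band of an even one-dimensional periodic potential is analytic in a strip and has exponentially decaying Wannier functions. Their products form a basis $w_n^0$ with matrix $h^0$. After enlarging $K$ and decreasing $\mu\le1$, we may assume that this basis is also $(K,\mu)$-localized and that $|h^0_{0n}|\le Kte^{-\mu|n|}$.

For large $S$, Eqs. (10) and (11) provide these bounds uniformly in $S$. The constants below are then also independent of $S$. They may depend on $d$, $K$, $\mu$ and $s$.

Measure energies in units of $t$. Fix $0<s<1$, and put $y=s\mu/8$. The unitary matrix $U_{ni}=\langle w_n^0,w_i\rangle$ obeys $|U_{ni}|\le K^2e^{-\mu|n-x_i|}$, and $h=U^*h^0U$. Hence $|h_{ij}|\le Ce^{-\mu|x_i-x_j|/2}$.

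For $\zeta\in[0,2y]^d$, both $U_\zeta$ and its inverse are bounded by $C$. So $h_\zeta$ is boundedly similar to the normal operator $h_\zeta^0$, whose symbol is $\sum_aE(k_a+\mathrm i\zeta_a)$.

Replace each $t_{ij}$ by the nearest point of $[0,\infty)$, and call the resulting change $R$. Then $|R_{ij}|\le\varepsilon^{1-s}|h_{ij}|^s$, so $\|R_\zeta\|\le C\omega$ with $\omega=\varepsilon^{1-s}$. The matrix $g=h+R+\|R\|$ is sign-free, with $0\le g\le W:=4d+2\|R\|$. Equation (23) and the Dyson series give

$$\|e^{-\tau g_\zeta}\|\le C\exp\Big\{\tau\Big[\sum_a\lambda(\zeta_a)+C\omega\Big]\Big\}.\tag{24}$$

*Applying the lemma.* Take $\zeta=(y,\dots,y)$ and a small constant $b>0$. We will prove

$$\omega\ge c\,\delta^{1+s(d+1)}.\tag{25}$$

Since $\delta$ is bounded, this is immediate if $\omega\ge b\delta$. Assume $\omega<b\delta$, and define $\vartheta$ by $\ell(\vartheta)=d\lambda(y)+C_1b\delta$. For $C_1$ large enough, independently of $b$, Eq. (24) gives

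$$\|e^{-\tau(g_{\zeta'}+\ell(\vartheta))}\|\le Ce^{-b\delta\tau}\qquad\text{whenever }\max_a|\zeta'_a-y|\le b\delta.$$

The integral over $\tau$ is the inverse of $g_{\zeta'}+\ell(\vartheta)$. Its entries are nonnegative because $g$ is sign-free. They equal $e^{(\zeta'-\zeta)\cdot(x_i-x_j)}$ times the entries at $\zeta$. Optimizing over $\zeta'$ bounds the latter by $C(b\delta)^{-1}e^{-b\delta|x_i-x_j|}$. The lemma therefore applies with $\Gamma\le C(b\delta)^{-d-1}$.

Since $W=4d+O(b\delta)$, we have $\vartheta=\theta(y)+O(b\delta)$. By Eq. (21), for $b$ fixed small enough,

$$d\lambda(sy)-\ell(s\vartheta)=2d\,[\cosh\theta(sy)-\cosh s\theta(y)]+O(b\delta)\ge c\,\delta.$$

On the other hand, $-d\lambda(sy)$ is the value at $k=0$ of the symbol of $h^0_{s\zeta}$. It is thus an approximate eigenvalue of $h_{s\zeta}$, and

$$\inf_{\|u\|=1}\|(g_{s\zeta}+d\lambda(sy))u\|\le C\omega.$$

Comparison with Eq. (19) proves Eq. (25). Restoring the units,

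$$\varepsilon\ge c\,t\,\delta^{[1+s(d+1)]/(1-s)}>0,$$

which is Eq. (17). Given $\eta$, choose $s$ so that the exponent is less than $1+\eta$. Equations (22) and (3) then give $\varepsilon\ge t^{2+\eta}$ for large $S$. ∎

## V. CONCLUSION

We have determined the accuracy with which a localized basis can give a sign-free model of a deep optical lattice. For bounded disorder with quiet regions, the optimal error is $t^{2+o(1)}$, so no refinement of the Wannier functions improves the exponent of the nearest neighbor model. Chains of auxiliary sites remove this limit. They give sign-free models with error $O(t^{m+1})$ for every $m$, at a cost per well that does not grow with the lattice depth or the volume.

Theorem 1 is asymptotic in the depth and assumes bounded disorder, so a speckle field must be truncated. We have not evaluated its constants at the depths used in Ref. [1]. Its error bound concerns the one-particle Hamiltonian, with the on-site interaction included by projection as in Ref. [2]. Theorem 2 bounds the largest hopping of the wrong sign, not the average sign in a simulation. Treating off-site and higher order interaction terms to the same accuracy remains open.
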